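\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A characterisation of graphs of polynomially vanishing\\ Tur\'an density in a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(Q_n,H)$ be the maximum size of a subgraph of the hypercube $Q_n$ containing no copy of $H$. Conlon, Axenovich, and Zhu gave successively more general sufficient conditions for $\ex(Q_n,H)=o(n2^n)$, the last one in terms of series--parallel graphs. We prove a converse on the polynomial scale: $\ex(Q_n,H)=O(n^{1-\delta}2^n)$ for some $\delta>0$ if and only if $H$ has a series--parallel representation. For every other graph $H$, we colour the edges of $Q_n$ with $n^{o(1)}$ colours so that no copy of $H$ is monochromatic, and thus $\ex(Q_n,H)=n^{1-o(1)}2^n$. We also remove the hypothesis on partite representations from Axenovich's theorem on blocks: a graph has zero Tur\'an density in a hypercube if and only if each of its blocks does.
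\end{abstract}

\section{Introduction}

The {\it hypercube} on a finite ground set $X$ has the subsets of $X$ as vertices, two of them being adjacent if they differ in one element, the {\it direction} of the edge. We identify subsets with vectors in $\F^X$ and write $Q_n$ when $X=[n]=\{1,\ldots,n\}$. A graph $H$ has $|H|$ vertices and $||H||$ edges, so $||Q_n||=n2^{n-1}$. The {\it density} of $G\subseteq Q_n$ is $||G||/||Q_n||$. The {\it blocks} of a graph are its bridges and its maximal $2$-connected subgraphs. Logarithms are to base $2$.

For a graph $H$ with at least one edge, $\ex(Q_n,H)$ denotes the maximum number of edges in a subgraph of $Q_n$ with no copy of $H$. If $\ex(Q_n,H)=o(||Q_n||)$, then $H$ has {\it zero Tur\'an density}, and otherwise it has {\it positive Tur\'an density}. Even for cycles it took a long time to tell these cases apart. The cycles $C_8$ and $C_{2\ell}$, $\ell\geq 6$, have zero Tur\'an density \cite{chung,FO}, while $C_4$, $C_6$, and $C_{10}$ do not \cite{chung,conder,GM}.

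A graph has a {\it partite representation} if, for some $k$, it can be embedded in a hypercube using only $k$-sets and $(k-1)$-sets, so that the $k$-sets form a $k$-partite hypergraph. Conlon \cite{C} showed that such graphs have zero Tur\'an density. Axenovich \cite{A} proved that it is enough for each block to have a partite representation. She deduced that a certain graph $H(3)$, with two blocks, has zero Tur\'an density although it has no partite representation. She also asked whether the condition on blocks is necessary. Zhu \cite{Z} placed these results in a more general framework based on series--parallel graphs. We use his class of graphs in the following two-terminal form.\\

A {\it network} $N$ on a ground set $X$ comes with a family $\cT$ of {\it top} sets and a family $\cB$ of {\it bottom} sets, and is defined recursively. The network on $X=\{a\}$ has $\cT=\{\{a\}\}$ and $\cB=\{\emptyset\}$. Two networks $N_1,N_2$ on disjoint sets $X_1,X_2$ can be composed in two ways into a network on $X_1\cup X_2$. Writing $\mathcal A\vee\mathcal A'=\{A\cup A': A\in\mathcal A,\ A'\in \mathcal A'\}$, these are
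\begin{align*}
\text{in series:}&\quad \cT=\cT_1\vee\cT_2, && \cB=(\cT_1\vee\cB_2)\cup(\cB_1\vee\cT_2),\\
\text{in parallel:}&\quad \cT=(\cT_1\vee\cB_2)\cup(\cB_1\vee\cT_2), && \cB=\cB_1\vee\cB_2.
\end{align*}
Thus $X$ is the edge set of a two-terminal series--parallel multigraph, $\cT$ consists of its spanning trees, and $\cB$ of its spanning forests with two components, one containing each terminal. All top sets have the same size $k$, and all bottom sets have size $k-1$. Let $\Gamma(N)$ be the subgraph of the hypercube induced by $\cT\cup\cB$. We say that $H$ has a {\it series--parallel representation} if it is isomorphic to a subgraph of $\Gamma(N)$ for some $N$.

For example, compose the elements of each of $k$ disjoint sets in parallel, and then compose the resulting $k$ networks in series. The top sets form a complete $k$-partite hypergraph, so this gives the partite representations of connected graphs. By Lemma \ref{basic} below, the graphs in Axenovich's theorem have series--parallel representations too.\\

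Much less is known about necessary conditions. Alon, Radoi\v{c}i\'c, Sudakov, and Vondr\'ak \cite{ARSV} characterised the graphs that can be avoided by colouring the edges of $Q_n$ with a bounded number of colours. These have positive Tur\'an density. The cycle $C_{10}$ is not among them. Axenovich, Martin, and Winter \cite{AMW} showed that it can be avoided with density $(\log n)^{-O(1)}$, and Grebennikov and Marciano \cite{GM} reached a constant density using a construction of Ellis, Ivan, and Leader \cite{EIL}. Axenovich and Peji\'c \cite{AP} recently found further examples among subdivisions. Our main result gives a lower bound for {\it every} graph that is not covered by the sufficient conditions above.

\begin{theorem}\label{main}
Let $H$ be a graph with $h$ vertices and at least one edge, and let $n\geq 2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $H$ has a series--parallel representation, then $\ex(Q_n,H)\leq (h^2/n)^{\delta}\,||Q_n||$, where $\delta=2^{2-h}$.
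\item If $H$ has no series--parallel representation, then the edges of $Q_n$ can be coloured with at most $2^{C(\log n)^{1-1/h}}$ colours with no monochromatic copy of $H$, where $C=2^{h+4}$. Hence
$$\ex(Q_n,H)\geq 2^{-C(\log n)^{1-1/h}}\,||Q_n||=n^{1-o(1)}2^n.$$
\end{enumerate}
In particular, $\ex(Q_n,H)=O(n^{1-\delta}2^n)$ for some $\delta>0$ if and only if $H$ has a series--parallel representation.
\end{theorem}

Part (i) is a quantitative form of Zhu's sufficient condition. We claim no novelty for it, and include the short proof for completeness. The new part is (ii). It shows that no argument saving a power of $n$ can enlarge this class by even one graph. Our colouring records parities of sets of coordinates, as the prefix colourings in \cite{conder,ARSV} do. Its recursive block structure is inspired by the colourings of complete graphs that Mubayi \cite{Mu} and Conlon, Fox, Lee, and Sudakov \cite{CFLS} constructed for the Erd\H{o}s--Gy\'arf\'as problem.

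Theorem \ref{main} does not characterise zero Tur\'an density itself, since the density in (ii) tends to zero. For that notion we prove that Axenovich's theorem holds with no assumption on representations.

\begin{theorem}\label{block}
A graph with at least one edge has zero Tur\'an density if and only if each of its blocks does. Moreover, if two connected graphs of zero Tur\'an density intersect exactly in one edge and its endpoints, then their union has zero Tur\'an density.
\end{theorem}

For instance, a $2$-connected outerplanar graph is built from its inner faces by gluing along edges. So an outerplanar graph with at least one edge has zero Tur\'an density if and only if each of its cycles has length $8$ or even length at least $12$.

A negative answer to Axenovich's question already follows from Zhu's condition. We record a strong form of it, which shows that cutting along separators of bounded size does not reduce the problem to partite representations.

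\begin{corollary}\label{connected}
For every $k$ there is a $k$-connected graph of zero Tur\'an density that has no partite representation.
\end{corollary}

\section{Proofs of main results}

We begin with five lemmas. The first two translate series--parallel representations into a condition on parities and list its properties. The third is the counting argument for the upper bound. The fourth, which is the main one, constructs the colouring. The last is used only for Theorem \ref{block}.

For $U\subseteq X$ and $x\in\F^X$, let $p_U(x)=\sum_{a\in U}x_a\in\F$. For $S\subseteq \F^X$, let $S|_U$ be the projection of $S$ to $\F^U$. Call $S$ {\it foldable} if there is a rooted binary tree with leaf set $X$ having the following property: whenever $U$ and $U'$ are the sets of leaves below the two children of an inner node, the pair $(p_U,p_{U'})$ takes at most three values on $S$. Equivalently, either $|X|=1$, or $X$ splits into two non-empty parts $X_1,X_2$ such that $S|_{X_1}$ and $S|_{X_2}$ are foldable and $(p_{X_1},p_{X_2})$ takes at most three values on $S$. Subsets and translates of foldable sets are foldable.

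\begin{lemma}\label{equivalence}
A graph has a series--parallel representation if and only if it is isomorphic to a subgraph of a hypercube whose vertex set is foldable.
\end{lemma}

\begin{proof}
We show by induction on $|X|$ that $S\subseteq\F^X$ is foldable if and only if $S+z\subseteq V(\Gamma(N))$ for some $z\in\F^X$ and some network $N$ on $X$. This is clear for $|X|=1$. Note that the parity of a vertex of $\Gamma(N)$ determines whether it is a top or a bottom set.

If $N$ is a composition of $N_1$ and $N_2$, then $V(\Gamma(N))$ projects into $V(\Gamma(N_1))$ and $V(\Gamma(N_2))$, and one of the combinations (top, top) and (bottom, bottom) does not occur. So $V(\Gamma(N))$ is foldable.

Conversely, let $S$ be foldable with parts $X_1,X_2$. By induction, $S|_{X_r}+z_r\subseteq V(\Gamma(N_r))$ for suitable $z_r$ and $N_r$, $r=1,2$. One of the four combinations of top and bottom is not attained on $S+(z_1,z_2)$. Interchanging series and parallel throughout a network gives the {\it dual} network, whose top sets and bottom sets are the complements of the original bottom sets and top sets, respectively. By dualising $N_r$ and complementing $z_r$ where necessary, we can assume that the missing combination is (top, top). Then $S+(z_1,z_2)\subseteq V(\Gamma(N))$, where $N$ is the parallel composition of $N_1$ and $N_2$.
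\end{proof}

\begin{lemma}\label{basic}
Let $S\subseteq\F^X$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $X_1,\ldots,X_s$ partition $X$. If $\{(p_{X_1}(x),\ldots,p_{X_s}(x)):x\in S\}$ and all the sets $S|_{X_r}$ are foldable, then $S$ is foldable.
\item If $S$ is foldable, $|X|\geq 2$, and the coordinate $a$ is constant on $S$, then $S|_{X\setminus\{a\}}$ is foldable.
\item If $S$ is the vertex set of a connected subgraph $K$ of the hypercube in which no two edges have the same direction, then $S$ is foldable.
\item If each block of a graph $H$ has a series--parallel representation and $|H|\geq 2$, then $H$ is a spanning subgraph of a connected graph with a series--parallel representation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the tree for the first set, replace the leaf $r$ by the tree for $S|_{X_r}$, for each $r$.

(b) Delete the leaf $a$ and suppress its parent. On $S$, each remaining function $p_U$ changes by a constant.

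(c) Use induction on $|X|$. We can assume that $|X|\geq 2$ and that $K$ has an edge. A cycle in a hypercube uses each direction an even number of times, so $K$ is a tree. Let $v$ be a leaf of $K$ and let $a$ be the direction of its edge. The coordinate $a$ is constant on $K-v$. Thus $S|_{X\setminus\{a\}}$ is the vertex set of the projection of $K-v$, and it is foldable by induction. Only $v$ takes the other value in coordinate $a$, so $(p_{X\setminus\{a\}},p_{\{a\}})$ takes at most three values on $S$.

(d) Add bridges to make $H$ connected; a single edge has a series--parallel representation. By induction on the number of blocks, it is enough to glue two graphs with representations at one vertex. Embed them with foldable vertex sets $S_1,S_2$ in hypercubes on disjoint sets $X_1,X_2$, translated so that the common vertex is $0$ in both. Their union is then embedded with vertex set $(S_1\times\{0\})\cup(\{0\}\times S_2)$. This set is foldable, since $(p_{X_1},p_{X_2})\neq(1,1)$ on it.
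\end{proof}

Fix $G\subseteq Q_n$, and let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\F^n$. Choose $z\in\F^n$ and $i_a\in[n]$, $a\in X$, uniformly and independently, and define $\varphi:\F^X\to\F^n$ by
$$\varphi(x)=z+\sum_{a\in X}x_a\mathbf e_{i_a}.$$
For $S\subseteq\F^X$, let $t(S)$ be the probability that $\varphi$ maps every pair of adjacent vertices of $S$ to an edge of $G$. Since $z$ is uniform, translating $S$ does not change $t(S)$.

\begin{lemma}\label{count}
If $G$ has density $\eps$ and $S\subseteq\F^X$ is foldable, then $t(S)\geq\eps^{2^{|X|-1}}$.
\end{lemma}

\begin{proof}
If $|X|=1$, then $t(S)\in\{\eps,1\}$. Otherwise, take two sibling leaves $a,a'$ in the tree for $S$. After a translation, no $x\in S$ has $x_a=x_{a'}=1$. Let $S'$ be obtained from $S$ by replacing $x_a$ with $x_a+x_{a'}$ and deleting the coordinate $a'$. Merging the two leaves in the tree shows that $S'$ is foldable.

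Condition on $z$ and on all $i_b$ with $b\neq a,a'$. Let $f\in\{0,1\}$ indicate whether all adjacent pairs of $S'$ within $\{x_a=0\}$ are mapped to edges of $G$. Let $g(j)\in\{0,1\}$ indicate whether all other adjacent pairs of $S'$ are mapped to edges of $G$ when $i_a=j$. Let $\bar g$ be the average of $g(j)$ over $j\in[n]$, so that $t(S')=\mathbb E[f\bar g]$.

Every adjacent pair of $S$ lies within $\{x_{a'}=0\}$ or within $\{x_a=0\}$. The first of these parts of $S$ is contained in a copy of $S'$, and the second in a copy of $S'$ with $a$ renamed $a'$. So all adjacent pairs of $S$ are mapped to edges of $G$ whenever $f\,g(i_a)\,g(i_{a'})=1$. By the Cauchy--Schwarz inequality,
$$t(S)\geq\mathbb E[f\bar g^2]=\mathbb E[(f\bar g)^2]\geq t(S')^2,$$
and the lemma follows by induction.
\end{proof}

Call an edge-colouring of a hypercube {\it $d$-good} if every monochromatic connected subgraph whose edges have at most $d$ distinct directions has a foldable vertex set. By Lemma \ref{basic}(b), the restriction of a $d$-good colouring to a subcube is $d$-good.

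\begin{lemma}\label{colouring}
For all positive integers $d$ and $m$, the hypercube of dimension $2^m$ has a $d$-good colouring with at most $2^{C_dm^{1-1/d}}$ colours, where $C_d=6\cdot 2^d-4d-8$.
\end{lemma}

\begin{proof}
We use induction on $d$. A connected subgraph with at most one direction is a vertex or an edge, so one colour suffices for $d=1$. Let $d\geq2$, and let $\chi$ be a $(d-1)$-good colouring of $Q_B$ with $r$ colours. We shall construct, for any $L\geq 1$, a $d$-good colouring of the hypercube of dimension $B^L$ with at most
\begin{equation}\label{recursion}
r^L(LB+1)^d
\end{equation}
colours.

The idea is to arrange the coordinates as the leaves of a $B$-ary tree, and to view a subgraph from each node through the parities of its $B$ branches. If fewer than $d$ branches are used, the colouring $\chi$ applies. If $d$ branches are used, each of them contains only one direction of the subgraph. In that case we need only compare parallel edges, and this takes few extra colours.\\

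\noindent{\it The colouring.} Let the ground set be $X=[B]^L$. For a word $u$ over $[B]$ of length at most $L$, let $X_u$ be the set of elements of $X$ with prefix $u$. If $u$ has length less than $L$, define $\pi_u:\F^X\to\F^B$ by
$$\pi_u(x)=\big(p_{X_{ub}}(x)\big)_{b\in[B]}.$$
Let $e$ be an edge with direction $i=(i_1,\ldots,i_L)$, and let $u_\ell=(i_1,\ldots,i_\ell)$ for $0\leq\ell<L$. Then $\pi_{u_\ell}(e)$ is an edge of $Q_B$ with direction $i_{\ell+1}$. Every other map $\pi_u$ sends both endpoints of $e$ to the same vertex.

Take an endpoint $x$ of $e$ and define an $L\times B$ array $\sigma(e)$ over $\F$ by
$$\sigma(e)_{\ell,b}=\begin{cases}p_{X_{u_\ell b}}(x)&\text{if }b\neq i_{\ell+1},\\ 0&\text{if }b=i_{\ell+1},\end{cases}\qquad 0\leq \ell<L,\quad b\in[B].$$
The sets $X_{u_\ell b}$ with $b\neq i_{\ell+1}$ partition $X\setminus\{i\}$, so $\sigma(e)$ does not depend on the choice of $x$. The direction $i$ and the array $\sigma(e)$ together determine all the edges $\pi_{u_\ell}(e)$.

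At most $(LB+1)^d$ arrays, including the array itself, differ from a given array in at most $d$ entries. So a greedy algorithm gives a colouring $\psi$ of all arrays with at most $(LB+1)^d$ colours, in which distinct arrays differing in at most $d$ entries receive distinct colours. Give $e$ the colour
$$\Big(\chi(\pi_{u_0}(e)),\ \ldots,\ \chi(\pi_{u_{L-1}}(e)),\ \psi(\sigma(e))\Big).$$
The number of colours is bounded by \eqref{recursion}.\\

\noindent{\it The colouring is $d$-good.} Let $K$ be a monochromatic connected subgraph, let $D$ be the set of its directions, and assume that $|D|\leq d$. We first claim that
\begin{equation}\label{parallel}
\sigma(e)=\sigma(e')\quad\text{for any two edges $e,e'$ of $K$ with the same direction.}
\end{equation}
Indeed, $K$ is connected, so its vertices agree outside $D$. The two arrays record parities on the same pairwise disjoint sets, and at most $d$ of these sets meet $D$. So the arrays differ in at most $d$ entries. They have the same colour under $\psi$, and hence they are equal.

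Next we claim that $\pi_u(V(K))$ is foldable for each word $u$ of length $\ell<L$. Let $K_u\subseteq Q_B$ have the vertex set $\pi_u(V(K))$ and the edges $\pi_u(e)$, where $e$ is an edge of $K$ with direction in $X_u$. Then $K_u$ is connected. It is monochromatic under $\chi$, because each $\chi(\pi_u(e))$ equals the entry with index $\ell$ in the colour of $K$. The directions of $K_u$ are those $b$ for which $X_{ub}$ meets $D$. If there are at most $d-1$ of them, then $V(K_u)$ is foldable because $\chi$ is $(d-1)$-good. Otherwise there are exactly $d$, and each set $X_{ub}$ contains at most one element of $D$. Then all edges of $K_u$ with direction $b$ come from edges of $K$ with a single direction, and by \eqref{parallel} they coincide. So $V(K_u)$ is foldable by Lemma \ref{basic}(c). This proves the claim.

The set $V(K)|_{X_u}$ is trivially foldable if $u$ has length $L$. By the claim and Lemma \ref{basic}(a), downward induction on the length shows that it is foldable for every $u$. For the empty word, this says that $V(K)$ is foldable.\\

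\noindent{\it The parameters.} Let $\beta=\lceil m^{1-1/d}\rceil$, $B=2^\beta$, and $L=\lceil m/\beta\rceil$. Then $B^L\geq 2^m$, and $L\leq 2m/\beta$ since $\beta\leq m$. By induction we can take $\log r\leq C_{d-1}\beta^{1-1/(d-1)}$, so that
$$L\log r\leq 2C_{d-1}\,m\,\beta^{-1/(d-1)}\leq 2C_{d-1}m^{1-1/d}.$$
As $d\geq2$, both $\beta$ and $L$ are at most $2m^{1-1/d}$. Thus $\log(LB+1)\leq L+\beta\leq 4m^{1-1/d}$. The logarithm of \eqref{recursion} is therefore at most $(2C_{d-1}+4d)m^{1-1/d}=C_dm^{1-1/d}$. Restricting to a subcube of dimension $2^m$ completes the proof.
\end{proof}

For the last lemma, let $H$ be a connected bipartite graph with at least one edge, properly coloured black and white. Call a copy of $H$ in $Q_n$ {\it even} if the black vertices are mapped to sets of even size. Let $\rho_n(H)$ be the largest density of a subgraph of $Q_n$ with no even copy of $H$.

\begin{lemma}\label{glue}
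\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\rho_n(H)^2\leq\ex(Q_n,H)/||Q_n||\leq\rho_n(H)$.
\item Let $H=H_1\cup H_2$, where $H_1$ and $H_2$ are connected, inherit the colouring of $H$, and intersect exactly in an edge $uv$ and its endpoints. If $n\geq 2m-1$, then $\rho_n(H)\leq\rho_m(H_1)+\rho_m(H_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second inequality is immediate. For the first, let $G$ have density $\eps$ and no even copy of $H$, and let $z$ be a uniformly random vector of odd weight. The graph $G\cap(G+z)$ has no copy $K$ of $H$, since both $K$ and $K+z$ would lie in $G$, and one of them is even. Let $\eps_i$ be the proportion of the edges with direction $i$ that belong to $G$. For an edge $e$ with direction $i$, the edge $e+z$ is uniformly distributed among the edges with that direction. So the expected density of $G\cap(G+z)$ is $\frac1n\sum_i\eps_i^2\geq\eps^2$.

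(b) Let $G\subseteq Q_n$ have no even copy of $H$. Choose a uniformly random edge $e$ of $Q_n$, with direction $i$ say, and a uniformly random pair of disjoint $(m-1)$-subsets $I_1,I_2$ of $[n]\setminus\{i\}$. Let $R_r$ be the subcube containing $e$ with directions $I_r\cup\{i\}$, $r=1,2$. These two subcubes meet only in $e$ and its endpoints.

Call an edge of $G\cap R_r$ {\it $r$-bad} if it is not the image of $uv$ in any even copy of $H_r$ in $G\cap R_r$. The $r$-bad edges contain no even copy of $H_r$, so they form a proportion of at most $\rho_m(H_r)$ of the edges of $R_r$. Given $R_r$, the edge $e$ is uniformly distributed in $R_r$. So $e$ is $r$-bad with probability at most $\rho_m(H_r)$. If $e$ belongs to $G$ and is neither $1$-bad nor $2$-bad, we get even copies of $H_1$ in $R_1$ and of $H_2$ in $R_2$, both mapping $uv$ to $e$. They agree on $u$ and $v$ by parity, so their union is an even copy of $H$, a contradiction. Hence $\Pr(e\in E(G))\leq\rho_m(H_1)+\rho_m(H_2)$.
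\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{basic}(d), we can assume that $H$ is connected. By Lemma \ref{equivalence}, it embeds in a hypercube on a set $X$ with a foldable vertex set $S$. By Lemma \ref{basic}(b), we can assume that no coordinate is constant on $S$. Then every element of $X$ is the direction of an edge in any spanning tree of $H$, so $|X|\leq h-1$.

Let $G\subseteq Q_n$ have density $\eps>(h^2/n)^\delta$. Lemma \ref{count} gives $t(S)\geq\eps^{2^{h-2}}>h^2/n$. The probability that two of the $i_a$ coincide is less than $h^2/n$. So for some outcome the map $\varphi$ is injective and sends all edges of $H$ to edges of $G$. Thus $G$ contains a copy of $H$.

(ii) By Lemma \ref{basic}(d), some block $H'$ of $H$ has no series--parallel representation. Let $m=\lceil\log n\rceil\leq2\log n$. By Lemma \ref{colouring}, the hypercube $Q_n$ has an $h$-good colouring with at most
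$$2^{C_hm^{1-1/h}}\leq 2^{2^{h+4}(\log n)^{1-1/h}}$$
colours. Any copy of $H'$ is connected, so it has fewer than $h$ directions. If it were monochromatic, its vertex set would be foldable, contradicting Lemma \ref{equivalence}. So no copy of $H$ is monochromatic, and a largest colour class gives the bound on $\ex(Q_n,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Graphs of zero Tur\'an density embed in a hypercube and so are bipartite. The union of two bipartite graphs glued along an edge is bipartite as well. By Lemma \ref{glue}(a), a connected bipartite graph $H$ has zero Tur\'an density if and only if $\rho_n(H)\to0$. So the second statement follows from Lemma \ref{glue}(b).

For the first statement, necessity is clear. For sufficiency, add bridges to make the graph connected; a single edge has zero Tur\'an density. By induction on the number of blocks, it is enough to consider $H_1\cup H_2$, where $H_1$ and $H_2$ are connected graphs of zero Tur\'an density sharing exactly one vertex $v$. Let $u_r$ be a neighbour of $v$ in $H_r$, $r=1,2$. The path $u_1vu_2$ has zero Tur\'an density, since a graph avoiding it is a matching. Glue this path to $H_1$ along $u_1v$, and then glue $H_2$ to the result along $vu_2$. This gives $H_1\cup H_2$, which has zero Tur\'an density by the second statement.
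\end{proof}

\begin{proof}[Proof of Corollary \ref{connected}]
Let $N_0$ be the network with one element. To form $N_{t+1}$, compose two copies of $N_t$ in parallel, and then compose two copies of the result in series. Each $\Gamma(N_t)$ has zero Tur\'an density by Theorem \ref{main}(i).

Suppose that $\Gamma(M)$ is connected, that its top and bottom sets have degrees $\alpha$ and $\beta$, and that the permutations of the ground set preserving $\cT$ and $\cB$ act transitively on its edges. In the series composition of two copies of $M$, an edge consists of an edge from one copy and a top set from the other. So connectedness and transitivity are preserved, and the degrees become $2\alpha$ and $\beta$. Dually, the parallel composition gives degrees $\alpha$ and $2\beta$. Thus $\Gamma(N_t)$ is connected, edge-transitive, and $2^t$-regular. By a theorem of Watkins \cite{W}, the vertex-connectivity of a connected edge-transitive graph equals its minimum degree. So $\Gamma(N_t)$ is $2^t$-connected.

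Next, for any network $N$ and all large $t$, the graph $\Gamma(N)$ embeds in $\Gamma(N_t)$ with top sets mapped to top sets and bottom sets to bottom sets. This is clear for a single element. Let $N$ be a composition of $N'$ and $N''$, both of which embed in this way for $N_t$. Recall that $N_{t+1}$ consists of two parallel pairs of copies of $N_t$. For a series composition, place $N'$ and $N''$ in copies from different pairs, and fix a bottom set in each of the other two copies. For a parallel composition, place them in the two copies of the first pair, and fix a top set of the second pair.

Finally, by \cite[Theorem 2 and its proof]{A}, the graph $H(3)$ has no partite representation, while both of its blocks have one. It has a series--parallel representation by Lemma \ref{basic}(d). So for large $t$ the graph $\Gamma(N_t)$ contains $H(3)$, and therefore it has no partite representation.
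\end{proof}

{\bf Conclusions~~} For every graph $H$, the density $\ex(Q_n,H)/||Q_n||$ is either polynomially small or at least $n^{-o(1)}$, and the first case occurs exactly when $H$ has a series--parallel representation. This can be decided by a finite search, since the proof of Theorem \ref{main}(i) shows that networks with fewer than $|H|$ elements suffice. We were not able to replace $n^{-o(1)}$ by a positive constant, or to show that this is impossible. The following problem therefore remains.\\

{\bf Open question~~} Is there a graph of zero Tur\'an density in a hypercube that has no series--parallel representation?\\

By Theorem \ref{block} and Lemma \ref{basic}(d), it is enough to consider $2$-connected graphs. By Theorem \ref{main}, the extremal density of any example tends to zero more slowly than every negative power of $n$.

\end{document}
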